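\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local communication in negative curvature]{On Cucker-Smale systems with local communication on negatively curved manifolds}
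\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cucker-Smale system with parallel transport on a closed manifold of negative curvature, with a compactly supported communication kernel. For any number of agents and a sufficiently short range, almost every flock aligns: it either comes to rest or forms a single chain moving along a geodesic. Nothing is assumed about connectivity, the size of the data, or the strength of the coupling. In constant curvature it suffices that the range times the number of agents not exceed the systole. On orientable hyperbolic surfaces no such condition is needed. On every non-orientable hyperbolic surface the conclusion fails for large flocks, because stable rings form on one-sided geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq 2$. We are concerned with the large time dynamics of $N\geq2$ agents obeying
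\begin{equation}\label{e:CS}
\left\{
\begin{aligned}
\dot x_i&=v_i,\\
\nabla_t v_i&=\frac1N\sum_{j=1}^N\phi(\dist(x_i,x_j))\,(P_{ij}v_j-v_i),
\end{aligned}\right.
\qquad (x_i,v_i)\in TM,
\end{equation}
where $P_{ij}$ is parallel transport from $x_j$ to $x_i$ along the shortest geodesic. This geometric version of the Cucker-Smale model \cite{CS} is due to Ha, Kim and Schl\"oder \cite{HKS}. The main question about it is whether velocities align,
\begin{equation}\label{e:HKS}
|P_{ij}v_j-v_i|\to0\quad\text{as } t\to\infty,\quad\text{for all } i,j.
\end{equation}
Positive answers have been obtained in the following situations:
\begin{itemize}
\item on the sphere and in hyperbolic space, provided the weights $\phi(\dist(x_i,x_j))$ stay bounded from below along the solution \cite{HKS,AHPS};
\item on $SO(3)$, where the kernel is allowed to vanish at the cut locus \cite{FHP};
\item on general manifolds of bounded curvature, after adding a bonding force and restricting the energy so that all agents remain in communication \cite{AS}.
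\end{itemize}
On a closed manifold the kernel has to vanish on the cut locus, where $P_{ij}$ is not defined. A lower bound on the weights is then an assumption on the unknown solution, and the problem is to do without it. We work with \emph{local kernels}:
\begin{equation}\label{e:local}
\phi\in C^2(\R)\text{ is even},\qquad \phi>0\text{ on }[0,r_0),\qquad \phi=0\text{ on }[r_0,\infty),\qquad r_0<\inj M.
\end{equation}

For such kernels \eqref{e:HKS} cannot hold for all data. For example, send one agent along a closed geodesic and place the others at rest more than $r_0$ away from it. The natural statement is therefore alignment for almost every initial datum. On flat tori this is the Generic Alignment Conjecture of Shvydkoy \cite{S}. He proved it for $N=2$ and for sticky particles, and showed that in general at least one pair of agents aligns. On the circle every solution aligns, by a theorem of Dietert and Shvydkoy \cite{DS}. We know of no published result that gives alignment of the whole flock for almost all data when the kernel is local, $d\geq2$ and $N\geq3$.

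In this paper we prove such a result in negative curvature. From now on the sectional curvature satisfies
\[
-b^2\leq K\leq -a^2<0,\qquad \kappa:=b^2/a^2 .
\]
We write $g^\tau$ for the geodesic flow on the unit tangent bundle $SM$, and $\sys M=2\inj M$ for the length of the shortest closed geodesic. We set $r_{ij}=\dist(x_i,x_j)$, $s_i=|v_i|$, and $u_i=v_i/s_i\in SM$ when $s_i>0$.

In negative curvature two agents cannot coast side by side, so a moving flock can only be aligned in single file. We say that a solution \emph{aligns} if one of the following holds.
\begin{itemize}
\item[(R)] \emph{Rest}: $v_i\to0$ for all $i$.
\item[(C)] \emph{Chain}: there are $s>0$ and $\tau_1,\dots,\tau_N\in\R$ such that $s_i\to s$ and $\dist(u_i,g^{\tau_i}u_1)\to0$ for all $i$. In increasing order, consecutive $\tau_i$ differ by less than $r_0$.
\end{itemize}
If $(N-1)r_0\leq \inj M$, either alternative implies \eqref{e:HKS}. For longer chains, (C) gives \eqref{e:HKS} with transport along the chain. A dichotomy of this type was found in \cite{AHPS} on the hyperbolic plane, under an a priori flocking assumption.

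Our first result concerns all solutions. It says that the communication network of the moving agents freezes.

\begin{theorem}[Clustering]\label{t:clust}
Let $\phi$ satisfy \eqref{e:local}. For every solution of \eqref{e:CS} the limits $\bar s_i=\lim s_i(t)$ exist. If $\bar s_i>0$, then $\rho_{ij}=\lim (r_{ij}(t)\wedge r_0)$ exists for all $j$. If moreover $\rho_{ij}<r_0$, then $\bar s_j=\bar s_i$ and $\dist(u_j,g^{\tau_{ij}}u_i)\to0$ for some $\tau_{ij}\in\{\pm\rho_{ij}\}$.
\end{theorem}

The main result says that generically a moving cluster contains the entire flock.

\begin{theorem}[Generic alignment]\label{t:main}
Let $\phi$ satisfy \eqref{e:local}. The solution of \eqref{e:CS} aligns for Lebesgue almost every initial datum in $(TM)^N$ in each of the following cases.
\begin{itemize}
\item[(i)] The curvature is variable and
\[
r_0\leq \min\Big\{\frac{\inj M}{N},\ \frac{a\,(256\kappa^2)^{-N}}{64\kappa N^3b^2}\Big\}.
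\]
\item[(ii)] $K\equiv-1$ and $Nr_0\leq \sys M$.
\item[(iii)] $M$ is an orientable surface with $K\equiv-1$, and $N$ and $r_0$ are arbitrary.
\end{itemize}
\end{theorem}

In case (i) we thus obtain \eqref{e:HKS} literally, for almost all data. Neither of the two alternatives can be dropped, and some relation between $N$ and $r_0$ is necessary in general.

\begin{theorem}[Stable formations]\label{t:form}
Let $M$ be a closed surface with $K\equiv-1$.
\begin{itemize}
\item[(i)] For $N=3$ and any local kernel, each of \textup{(R)} and \textup{(C)} holds on a non-empty open set of data.
\item[(ii)] Suppose $M$ has a simple one-sided closed geodesic of length $\ell$. There is $r_1>0$ such that for any local kernel with $r_0<r_1$ and any $N\geq \ell/r_0+5$, there is a non-empty open set of data for which some agents stop and the others keep a positive limiting speed.
\end{itemize}
\end{theorem}

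Every non-orientable closed hyperbolic surface has a geodesic as in (ii). Hence \emph{generic alignment holds on a closed hyperbolic surface for all $N$ and all local kernels if and only if the surface is orientable}. When a shortest closed geodesic is one-sided and $r_0$ is small, the condition $Nr_0\leq\sys M$ in Theorem~\ref{t:main}~(ii) is sharp up to five agents.

Let us outline the proof. The energy does not control the motion of a pair transversally to the segment joining it. We recover this control from curvature by means of a corrector, and obtain Theorem~\ref{t:clust}. Truncated correctors and the law for the first variation, both used in this step, come from \cite{DS}. Once the network is frozen, the linearized flow on the limit set has a spectral gap. If the non-aligning data had positive measure, a density argument in the manner of Bowen and Ruelle \cite{BR} and Alves and Pinheiro \cite{AP} would place a whole unstable disc inside a limit set. Along this disc the fastest cluster sweeps out a piece of a horosphere while all other agents stay unchanged. By mixing it must then meet one of them.

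The argument gives no rate of convergence and does not apply to flat tori. We do not claim that the threshold in Theorem~\ref{t:main}~(i) is optimal.

\section{Preliminaries}

We abbreviate
\[
\phi_{ij}=\tfrac1N\phi(r_{ij}),\qquad v_{ij}=P_{ij}v_j-v_i,\qquad A_i=\sum_j\phi_{ij}v_{ij}.
\]
Primes denote covariant derivatives. The energy $\cE=\frac12\sum s_i^2$ satisfies
\begin{equation}\label{e:en}
\cE'=-\cD,\qquad \cD=\frac12\sum_{i,j}\phi_{ij}|v_{ij}|^2\leq C\cE .
\end{equation}
So \eqref{e:CS} defines a complete $C^2$ flow $\Phi_t$ on $X=(TM)^N$, and the sublevel sets of $\cE$ are compact and forward invariant. Both $\cD$ and $|A_i|^2\leq C\cD$ are integrable on $\R^+$.

\subsection{Distance between two agents}
Suppose $0<r=r_{ij}<\inj M$. Identify tangent spaces along the shortest geodesic from $x_i$ to $x_j$ by parallel transport. Let $e$ be its unit tangent, and let $\perp$ denote the component orthogonal to $e$. The first and second variation formulas read
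\begin{equation}\label{e:var}
r'=\la v_{ij},e\ra,\qquad r''=I+\la A_j-A_i,e\ra,
\end{equation}
where $I$ is the index form of the normal Jacobi field $J$ with end values $v_i^\perp$, $v_j^\perp$. We have $I\geq\int_0^r(|J'|^2+a^2|J|^2)\,d\tau$. Minimizing the right hand side with the end values fixed gives
\begin{equation}\label{e:index}
I\geq a\tanh(ar/2)\,\big(|v_i^\perp|^2+|v_j^\perp|^2\big).
\end{equation}
If $s_i>0$, the component of $e$ orthogonal to $u_i$ has length $|v_i^\perp|/s_i$. Therefore
\begin{equation}\label{e:proj}
|\la Y,e\ra|\leq|\la Y,u_i\ra|+|Y|\,|v_i^\perp|/s_i\qquad\text{for all } Y\in T_{x_i}M.
\end{equation}

\subsection{The geodesic flow}
We use the following classical facts, see \cite{A,KH}. The flow $g^\tau$ is Anosov and topologically mixing. Its unstable space $E^u(u)$ has dimension $d-1$ and consists of the vectors that tend to zero under $Dg^\tau$ as $\tau\to-\infty$. These vectors are the initial data of the \emph{unstable} normal Jacobi fields, which satisfy $|J(\tau)|+|J'(\tau)|\leq Ce^{a\tau}$ for $\tau\leq0$. Curves tangent to $E^u$ lie in strong unstable leaves. There are finitely many closed geodesics of length below any given bound.

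\begin{lemma}\label{l:dense}
Let $W$ be a non-empty open subset of a strong unstable leaf, and let $\e>0$. Then $g^\tau W$ is $\e$-dense in $SM$ for all large $\tau$.
\end{lemma}
\begin{proof}
The union of small weak stable discs through the points of $W$ contains a non-empty open set $O$. If the discs are small enough, $g^\tau O$ stays within $\e/2$ of $g^\tau W$ for all $\tau\geq0$. Cover $SM$ by finitely many open sets of diameter less than $\e/2$. By mixing, $g^\tau O$ meets all of them when $\tau$ is large.
\end{proof}

\section{Clustering}

\begin{proof}[Proof of Theorem~\ref{t:clust}]
We begin with the speeds, which are Lipschitz in time. Where $s_i>0$ we have $s_i'=\la A_i,u_i\ra$, and $s_i'=0$ almost everywhere on $\{s_i=0\}$. Thus, almost everywhere,
\[
s_i'=\sum_j\phi_{ij}(s_j-s_i)-q_i,\qquad q_i\geq0 .
\]
Summing over $i$ shows that all $q_i$ are integrable on $\R^+$. As in \cite{DS}, consider the first variation $\cV_1=\sum_{i,j}|s_i-s_j|$, and put $\sigma_i=\sum_j\sgn(s_i-s_j)$. Since $s_i>s_j$ implies $\sigma_i-\sigma_j\geq2$,
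\[
\cV_1'=2\sum_i\sigma_is_i'=-\sum_{i,j}\phi_{ij}(\sigma_i-\sigma_j)(s_i-s_j)-2\sum_i\sigma_iq_i
\leq-2\sum_{i,j}\phi_{ij}|s_i-s_j|+2N\sum_iq_i .
\]
Consequently
\begin{equation}\label{e:L1}
\phi_{ij}|s_i-s_j|\in L^1(\R^+),\qquad s_i'\in L^1(\R^+),
\end{equation}
and the limits $\bar s_i$ exist.

Next, fix $i\neq j$ with $\bar s_i>0$ and write $r=r_{ij}$. If $\bar s_j\neq\bar s_i$, then $\phi_{ij}$ is integrable by \eqref{e:L1}. Being Lipschitz in time, it tends to zero, so $r\wedge r_0\to r_0$.

Suppose now that $\bar s_j=\bar s_i$. We may assume that both speeds are bounded from below. Take a smooth $\chi\geq0$ with compact support in $(0,r_0)$ and define the corrector
\[
\cG=\chi(r)\,r' .
\]
On the support of $\chi$ the weight $\phi_{ij}$ is bounded from below, so $|r'|^2\leq|v_{ij}|^2\leq C\cD$ there. Let $\beta^2=|v_i^\perp|^2+|v_j^\perp|^2$. Applying \eqref{e:proj} to $A_i$, and its counterpart at $x_j$ to $A_j$, we find
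\[
|\la A_j-A_i,e\ra|\leq|s_i'|+|s_j'|+C\sqrt{\cD}\,\beta .
\]
By \eqref{e:var}, \eqref{e:index} and Young's inequality,
\[
\cG'=\chi'(r)|r'|^2+\chi(r)r''\geq c\,\chi(r)\beta^2-C\big(\cD+|s_i'|+|s_j'|\big).
\]
Since $\cG$ is bounded, $\chi(r)\beta^2$ is integrable. We now use the identity $2s_i\la v_{ij},u_i\ra=s_j^2-s_i^2-|v_{ij}|^2$ and \eqref{e:proj} with $Y=v_{ij}$ to obtain
\[
\chi(r)|r'|\leq C\chi(r)\big(|s_i-s_j|+|v_{ij}|^2+\beta^2\big)\in L^1(\R^+).
\]
So $\int_0^{r(t)}\chi$ has a limit for every such $\chi$. If $r\wedge r_0$ had distinct lower and upper limits, a nonzero $\chi$ supported between them would give a contradiction. Hence $\rho_{ij}$ exists.

Finally, let $z$ be the initial datum. Along any trajectory in the $\omega$-limit set $\omega(z)$ the energy is constant. So $\cD=0$, all agents move along geodesics, and $v_{ij}=0$ whenever $\phi_{ij}>0$. If $\bar s_i>0$ and $\rho_{ij}=0$, this means $u_j=u_i$. If $0<\rho_{ij}<r_0$, then $r\equiv\rho_{ij}$, and \eqref{e:var}, \eqref{e:index} force $v_i^\perp=v_j^\perp=0$. Thus $u_j=g^{\pm\rho_{ij}}u_i$. The sign is that of $\la u_i,e\ra$, and it is constant because $\omega(z)$ is connected.
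\end{proof}

We fix some terminology for a given datum $z$. Agent $i$ is \emph{moving} if $\bar s_i>0$, and \emph{resting} otherwise. Two moving agents are \emph{linked} if $\rho_{ij}<r_0$. The connected components of the resulting graph of moving agents are the \emph{clusters}. Theorem~\ref{t:clust} gives
\begin{equation}\label{e:lim}
s_i\to\bar s_i\ \ (\text{all } i),\qquad r_{ij}\wedge r_0\to\rho_{ij}\ \ (i\text{ moving}),\qquad \la v_i,\exp_{x_i}^{-1}x_j\ra\to\bar s_i\tau_{ij}\ \ (i,j\text{ linked}).
\end{equation}
Let $\Lambda_z\subset X$ be the set of points along whose entire trajectory the quantities in \eqref{e:lim} are equal to these limits. It is compact and invariant, and it contains $\omega(z)$. The last paragraph of the proof applies to $\Lambda_z$. So on $\Lambda_z$ every agent follows a geodesic or stands still, and $u_j=g^{\tau_{ij}}u_i$ for linked pairs.

In a cluster $\cC$ choose a root $o$ and a spanning tree. Adding the $\tau_{ij}$ along the tree, we get numbers $\tau_i$ with $\tau_o=0$ and
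\begin{equation}\label{e:chain}
u_i=g^{\tau_i}u_o\quad\text{on }\Lambda_z,\qquad i\in\cC .
\end{equation}
We call $\cC$ a \emph{chain} if $\tau_j-\tau_i=\tau_{ij}$ for all of its links, and a \emph{ring} otherwise. In a ring, some cycle of at most $N$ links gives $g^Tu_o=u_o$ with $0<|T|<Nr_0$. Thus a ring lies on a closed geodesic shorter than $Nr_0$, and there are no rings in cases (i) and (ii) of Theorem~\ref{t:main}. If all agents form one chain, then (C) holds.

\section{Alignment in negative curvature}

In this section we assume one of the hypotheses of Theorem~\ref{t:main}. We write $s_*=s_*(z)=\max_i\bar s_i$.

\subsection{Linearization on the limit set}
Consider a family of solutions depending on a parameter $\e$, which for $\e=0$ lies in $\Lambda_z$. Let $Y_i=\partial_\e x_i$. We measure variations in the norm $(\sum|Y_i|^2+|Y_i'|^2)^{1/2}$.

The left hand side of \eqref{e:CS} linearizes to $Y_i''+R(Y_i,v_i)v_i$. On the right hand side the variation of $\phi_{ij}$ does not contribute: either $\phi_{ij}>0$ and $v_{ij}=0$, or $\phi_{ij}$ is at its minimum $0$.

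To vary $v_{ij}$, extend $v_j$ to a parallel field $V$ along the connecting geodesic $\gamma$, as in \cite{AS}. Then $\nabla_\tau\nabla_\e V=R(\gamma',J)V$, where $J$ is the Jacobi field with end values $Y_i$, $Y_j$. For resting agents $V=0$. In a cluster of speed $s$ we have $V=s\gamma'$, so the right hand side equals $s\cK J$. Here $\cK=-R(\cdot,\gamma')\gamma'$ is symmetric, annihilates $\gamma'$, and satisfies $a^2\leq\cK\leq b^2$ on normal vectors.

Integrating in $\tau$, we see that the linearized system splits into independent blocks. The resting agents satisfy
\begin{equation}\label{e:rest}
Y_i''=\sum_j\phi_{ij}(P_{ij}Y_j'-Y_i').
\end{equation}
In each cluster we decompose $Y_i=\xi_iu_i+y_i$ with $y_i\perp u_i$, and obtain
\begin{align}
\xi_i''&=\sum_j\phi_{ij}(\xi_j'-\xi_i'),\label{e:long}\\
y_i''&=s^2\cK_iy_i+\sum_j\phi_{ij}\,(y_j'-y_i'-sH_{ij}),\qquad H_{ij}=\int_0^{\tau_{ij}}\cK J\,d\tau .\label{e:norm}
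\end{align}
Now $J$ is the normal Jacobi field with $J(0)=y_i$ and $J(\tau_{ij})=y_j$, and $\cK_i$ is the value of $\cK$ at $u_i$. In a chain we identify normal vectors with elements of $\R^{d-1}$ using a parallel orthonormal frame along its geodesic. In a ring, which can occur only on an orientable surface, we use the oriented unit normal.

The weights in \eqref{e:long} and \eqref{e:norm} are the constants $\phi(\rho_{ij})/N$. Since $|J|$ is convex,
\begin{equation}\label{e:H}
H_{ji}=-H_{ij},\qquad |H_{ij}|\leq b^2r_0\max\{|y_i|,|y_j|\}.
\end{equation}
For $K\equiv-1$ one computes
\begin{equation}\label{e:Hhyp}
H_{ij}=\tanh(\tau_{ij}/2)\,(y_i+y_j).
\end{equation}

For $p\in X$ and $\theta>0$ define
\[
E^\theta(p)=\Big\{Y\in T_pX:\ \sup_{t\geq0}e^{\theta t}|D\Phi_{-t}Y|<\infty\Big\}.
\]

\begin{lemma}\label{l:modes}
Let $0<\theta<as_*$, let $p\in\Lambda_z$, and let $\cC$ be a cluster of speed $s_*$.
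\begin{itemize}
\item[(a)] If $\cC$ is a chain and $J$ is an unstable Jacobi field along the geodesic of $u_o$, then $E^\theta(p)$ contains the variation with $y_i(t)=J(s_*t+\tau_i)$ for $i\in\cC$ and all other components zero.
\item[(b)] If $\cC$ is a ring, then $E^\theta(p)$ contains a vector with $y_i\neq0$ for some $i\in\cC$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the Jacobi equation gives $y_i''=s_*^2\cK_iy_i$ and $y_j'-y_i'=s_*H_{ij}$. So \eqref{e:norm} holds, and the solution decays backward in time like $e^{-as_*|t|}$.

In (b) we have $a=1$, and \eqref{e:norm} is a system of scalar equations with constant coefficients. Summing them gives $(\sum y_i)''=s_*^2\sum y_i$. Hence $s_*$ is an eigenvalue of the system, and there is a solution $e^{s_*t}y^0$ with $y^0\neq0$.
\end{proof}

\subsection{Spectral gap}
We say that $\theta>0$ is a \emph{gap} for a compact invariant set $\Lambda$ if there are $C,\e>0$ and a continuous invariant splitting $T_\Lambda X=E^-\oplus E^+$ of constant dimensions such that
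\[
\|D\Phi_t|_{E^-}\|\leq Ce^{(\theta-\e)t},\qquad\|D\Phi_{-t}|_{E^+}\|\leq Ce^{-(\theta+\e)t},\qquad t\geq0 .
\]
In that case $E^+=E^\theta$.

\begin{lemma}\label{l:gap}
If $s_*>0$, then $\Lambda_z$ has a gap $\theta\in(0,as_*)$. If $K\equiv-1$, in cases \textup{(ii)} and \textup{(iii)} every sufficiently small $\theta>0$ is a gap.
\end{lemma}
\begin{proof}
In the blocks \eqref{e:rest} and \eqref{e:long} the sum of the squares of the first derivatives is non-increasing. Their solutions grow at most linearly, and we assign these blocks to $E^-$. It remains to treat \eqref{e:norm}.

In cases (ii) and (iii), by \eqref{e:Hhyp}, each block \eqref{e:norm} has constant coefficients, which are the same at all points of $\Lambda_z$. Any $\theta>0$ smaller than all the positive real parts of its eigenvalues is a gap.

In case (i) the coefficients depend on time, and we construct a monotone quadratic form. Consider a chain of speed $s$. Let $(Ly)_i=\sum_j\phi_{ij}(y_i-y_j)$, and let $e_k$ be an orthonormal eigenbasis of this graph Laplacian, with eigenvalues $\mu_k\geq0$. In the rest of the proof the subscript $k$ denotes a coefficient in this basis.

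The point is to bound the holonomy term uniformly in the strength of the coupling. We claim that
\begin{equation}\label{e:flux}
\phi_{ij}|e_k(i)-e_k(j)|\leq\sqrt N\mu_k .
\end{equation}
Indeed, suppose $e_k(i)>e_k(j)$, and sum the equation $Le_k=\mu_ke_k$ over the set $\{l: e_k(l)\geq e_k(i)\}$. On the left only the links leaving this set remain. Their contributions are all non-negative, and $\phi_{ij}(e_k(i)-e_k(j))$ is one of them. The right hand side is at most $\sqrt N\mu_k$.

By \eqref{e:H} and \eqref{e:flux}, the $k$-th coefficient of the vector $(\sum_j\phi_{ij}H_{ij})_i$ has the form
\[
\sum_{i<j}\phi_{ij}(e_k(i)-e_k(j))H_{ij}=\mu_k(By)_k,\qquad \|B(t)\|\leq\delta:=N^3b^2r_0 .
\]
So $\eta=e^{-\theta t}y$ satisfies
\begin{equation}\label{e:eta}
\eta_k''+\nu_k\eta_k'+m_k\eta_k=G_k:=s^2(\cK\eta)_k-s\mu_k(B\eta)_k,
\end{equation}
where $\nu_k=2\theta+\mu_k$, $m_k=\theta(\theta+\mu_k)$, and $\cK$ acts on agent $i$ by $\cK_i$.

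We now choose $\theta$. Put $\Gamma=256\kappa^2$ and consider the $N+1$ values $\theta=\frac12as_*\Gamma^{-l}$, $0\leq l\leq N$. Multiplying $\theta$ by $\Gamma$ multiplies $m_k$ by at least $\Gamma$. So for each mode at most one of these values puts $m_k$ in the interval $(a^2s^2/8,\ \Gamma a^2s^2/8)$. All the chains together have at most $N$ modes. Hence for one of the values, every mode of every chain belongs to one of the classes
\[
S_+:\ m_k\leq a^2s^2/8,\qquad\qquad S_-:\ m_k\geq32\kappa b^2s^2 .
\]
Fix this $\theta$. The hypothesis on $r_0$ gives $\delta s_*/\theta\leq1/(32\kappa)$. Since $\mu_k\leq m_k/\theta$,
\begin{equation}\label{e:small}
s\mu_k\delta\leq m_k/(32\kappa).
\end{equation}

Let $\eta_\pm$ be the projections of $\eta$ onto the two classes. Define
\[
Q_k=\eta_k\cdot\eta_k'+\frac{\nu_k}2|\eta_k|^2,\qquad
\tilde Q_k=-Q_k-\frac{|\eta_k'|^2+m_k|\eta_k|^2}{\nu_k},\qquad
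Q=\frac1{a^2s^2}\sum_{S_+}Q_k+\kappa\sum_{S_-}\frac{\tilde Q_k}{m_k}.
\]
Each $Q_k$ is nondegenerate and each $\tilde Q_k$ is negative definite, so $Q$ is nondegenerate.

From \eqref{e:eta}, $Q_k'=|\eta_k'|^2-m_k|\eta_k|^2+\eta_k\cdot G_k$. Moreover,
\[
\la\cK\eta,\eta_+\ra\geq\tfrac12\la\cK\eta_+,\eta_+\ra-\tfrac12\la\cK\eta_-,\eta_-\ra\geq\tfrac{a^2}2|\eta_+|^2-\tfrac{b^2}2|\eta_-|^2 .
\]
Together with \eqref{e:small} this gives
\[
\frac1{a^2s^2}\sum_{S_+}Q_k'\geq c|\eta_+'|^2+\frac38|\eta_+|^2-\frac\kappa2|\eta_-|^2-\frac1{256}|\eta|^2 .
\]
For the other class, using $\nu_k^2\geq4m_k$,
\[
\tilde Q_k'=|\eta_k'|^2+m_k|\eta_k|^2-\eta_k\cdot G_k-\frac2{\nu_k}\eta_k'\cdot G_k
\geq\frac12|\eta_k'|^2+m_k|\eta_k|^2-|\eta_k||G_k|-\frac{|G_k|^2}{2m_k}.
\]
By the definition of $S_-$ and \eqref{e:small}, the vector $(G_k/m_k)_{k\in S_-}$ has norm at most $|\eta|/(16\kappa)$. Thus
\[
\kappa\sum_{S_-}\frac{\tilde Q_k'}{m_k}\geq c|\eta_-'|^2+\kappa|\eta_-|^2-\Big(\frac1{16}+\frac1{512}\Big)|\eta|^2 .
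\]
Adding the two estimates, we get $Q'\geq c|\Xi|^2$ for $\Xi=(\eta,\eta')$, uniformly on $\Lambda_z$.

Such a form yields an exponential dichotomy by a classical argument \cite{C}, which we recall. Transport a maximal $Q$-positive subspace from time $-n$ and a maximal $Q$-negative subspace from time $n$, and pass to a subsequential limit. We obtain spaces of solutions $E^+$ and $E^-$ of complementary dimensions, on which $Q\geq0$ and $Q\leq0$, respectively, for all times. The coefficients of \eqref{e:eta} are bounded, so on $E^+$
\[
Q(t)\geq c\int_{t-1}^t|\Xi|^2\geq c'|\Xi(t)|^2 .
\]
Hence $Q$ is comparable to $|\Xi|^2$ on $E^+$, and it grows exponentially. In the same way $-Q$ is comparable to $|\Xi|^2$ on $E^-$, and it decays exponentially. The two spaces are therefore complementary. They are characterized by these uniform estimates, so they are invariant and depend continuously on the base point. Returning to $y=e^{\theta t}\eta$ completes the proof.
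\end{proof}

\subsection{Unstable discs}
The next lemma is a variant of a result of Alves and Pinheiro \cite{AP}. We include the proof because we need to keep track of where the disc comes from.

\begin{lemma}\label{l:disc}
Let $\theta$ be a gap for a compact invariant set $\Lambda$, with $k=\dim E^+\geq1$. Then $\Lambda$ has an open neighborhood $U$ with the following property. If $Z$ is a compact set of positive volume and $\Phi_t(Z)\subset U$ for all $t\geq0$, then there are $z\in Z$ and a $k$-dimensional $C^1$ disc $\Delta$ such that
\begin{itemize}
\item[(a)] every $p\in\Delta$ is a limit of points $\Phi_{t_n}(z_n)$ with $z_n\in Z$, $z_n\to z$ and $t_n\to\infty$;
\item[(b)] $T_p\Delta=E^\theta(p)$ for all $p\in\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend $E^\pm$ continuously to a neighborhood of $\Lambda$, and consider the closed cones $\{|Y^-|\leq|Y^+|\}$. Put $f=\Phi_T$ and $\lambda=e^{\theta T}$. For large $T$ there is a compact neighborhood $U'$ of $\Lambda$ on which every $k$-plane $\Pi$ in the cone satisfies:
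\begin{equation}\label{e:cone}
\begin{gathered}
Df\,\Pi\text{ lies in the cone},\qquad |Df\,Y|\geq2\lambda|Y|\ \text{ for } Y\in\Pi,\\
\text{the induced map } TX/\Pi\to TX/Df\,\Pi\text{ has norm at most }\lambda/2 .
\end{gathered}
\end{equation}
Indeed, on $\Lambda$ these properties hold with room to spare, by the definition of a gap, and they persist nearby by compactness. Take a small $\delta>0$, and an open neighborhood $U$ of $\Lambda$ whose $2\delta$-neighborhood lies in $U'$.

By Fubini's theorem there is a smooth $k$-disc $D$ tangent to the cones whose interior contains a compact set $Z_0\subset Z$ of positive $k$-volume. For $x\in Z_0$, let $D_n(x)$ and $D_n'(x)$ be the preimages under $f^n$ of the intrinsic balls in $f^nD$ of radii $\delta$ and $\delta/2$ centered at $f^nx$.

Consider a path of length less than $\delta$ in $f^nD$ starting at $f^nx$. As long as its preimages stay in $U'$, \eqref{e:cone} shows that they are tangent to the cones and that the one in $f^jD$ has length at most $2^{j-n}\delta$. So they cannot reach the boundary of $U'$, nor the boundary of $D$ when $n$ is large. Thus, for $0\leq j\leq n$, the set $f^jD_n(x)$ lies in $U'$, is tangent to the cones, and has intrinsic diameter at most $2^{j-n+1}\delta$.

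Let $\mathrm{II}_j$ be the supremum of the norm of its second fundamental form. Since $f$ is $C^2$, \eqref{e:cone} gives
\[
\mathrm{II}_{j+1}\leq\frac{(\lambda/2)\,\mathrm{II}_j+C}{(2\lambda)^2}\leq\frac18\mathrm{II}_j+C .
\]
This has two consequences. First, for large $n$ we have $\mathrm{II}_n\leq 2C$. If $\delta$ was chosen small enough, the balls $f^nD_n(x)$ are then graphs in normal coordinates with uniformly bounded $C^2$ norms. Second, the logarithm of the Jacobian of $f$ along $f^jD_n(x)$ is uniformly Lipschitz. Summing over $j$, the Jacobian of $f^n$ varies on $D_n(x)$ by at most a fixed factor. In particular, $|D_n'(x)|\geq c|D_n(x)|$.

Given $\e>0$, choose an open set $O\supset Z_0$ in $D$ with $|O\setminus Z_0|<\e$. For large $n$ all the sets $D_n(x)$ lie in $O$. Take a maximal $\delta$-separated subset $\{f^nx_\alpha\}$ of $f^nZ_0$ in the intrinsic metric. The sets $D_n(x_\alpha)$ cover $Z_0$, and the sets $D_n'(x_\alpha)$ are disjoint. Therefore
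\[
\sum_\alpha|D_n'(x_\alpha)|\geq c|Z_0|,\qquad\sum_\alpha|D_n'(x_\alpha)\setminus Z_0|<\e .
\]
By the distortion bound, for some $\alpha$ the set $f^nZ_0$ fills all but a fraction $C\e$ of the ball $f^nD_n'(x_\alpha)$. Let $\e\to0$ and $n\to\infty$. Along a subsequence, $x_\alpha\to z\in Z_0$ and the graphs converge in $C^1$. Let $\Delta$ be a small disc around the center of the limit graph. Since the diameter of $D_n'(x_\alpha)$ tends to zero, (a) follows.

Every $f^{-j}\Delta$ lies in $U'$ and is tangent to the cones, being a $C^1$ limit of such discs. By \eqref{e:cone}, $|Df^{-j}Y|\leq(2\lambda)^{-j}|Y|$ for $Y\in T_p\Delta$, while $|Df^{-j}Y|\geq(2/\lambda)^j\dist(Y,T_p\Delta)$ for every $Y\in T_pX$. This proves (b).
\end{proof}

\subsection{Generic alignment}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Call a datum \emph{bad} if it has a moving agent and its agents do not form a single chain. Data that are not bad satisfy (R) or (C). The bad set is Borel, because it is defined in terms of the limits \eqref{e:lim}. Suppose it has positive volume.

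By Egorov's theorem there is a compact set $Z$ of bad data, of positive volume, on which the set of moving agents and the set of links are fixed and the limits \eqref{e:lim} are uniform. These limits are then continuous on $Z$. Consequently,
\begin{equation}\label{e:unif}
z_n\in Z,\quad z_n\to z,\quad t_n\to\infty\qquad\Longrightarrow\qquad\dist(\Phi_{t_n}(z_n),\Lambda_z)\to0 .
\end{equation}
Indeed, the points $\Phi_{t_n}(z_n)$ stay in a compact set, and along the whole trajectory of any limit point the quantities in \eqref{e:lim} equal their limits for $z$.

Pick $z_0\in Z$ such that every neighborhood of $z_0$ meets $Z$ in positive volume. By Lemma~\ref{l:gap}, $\Lambda_{z_0}$ has a gap $\theta<as_*(z_0)$, and $E^+\neq0$ by Lemma~\ref{l:modes}. Let $U$ be the neighborhood given by Lemma~\ref{l:disc}. Replace $Z$ by its intersection with a small closed ball around $z_0$. By continuity and \eqref{e:unif}, we can arrange that $\theta<as_*$ on $Z$ and that $\Phi_t(Z)\subset U$ for all $t\geq t_0$. Applying Lemma~\ref{l:disc} to $\Phi_{t_0}(Z)$ and using \eqref{e:unif} again, we obtain a bad datum $z\in Z$ and a $C^1$ disc $\Delta$ with
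\begin{equation}\label{e:Delta}
\Delta\subset\Lambda_z,\qquad T_p\Delta=E^\theta(p)\quad\text{for all } p\in\Delta .
\end{equation}
Let $\cC$ be a cluster of $z$ with the maximal speed $s_*$.

Suppose first that $\cC$ is a ring. Then $u_o$ lies on one of finitely many closed orbits of $g^\tau$. Since $\Delta$ is connected, all $u_i$ with $i\in\cC$ stay on one such orbit throughout $\Delta$. So every vector tangent to $\Delta$ has $y_i=0$ for all $i\in\cC$. This contradicts Lemma~\ref{l:modes}~(b).

Suppose now that $\cC$ is a chain. Since $z$ is bad, there is an agent $j\notin\cC$. Let $\pi$ be the projection of $\Delta$ onto the positions and velocities of the agents outside $\cC$. On $\Lambda_z$ the speeds are fixed and \eqref{e:chain} holds. So a vector in the kernel of $D\pi$ is determined by its component in $T_{u_o}SM$, on which $D\Phi_t$ acts as $Dg^{s_*t}$. By \eqref{e:Delta} this component decays backward in time, so it belongs to $E^u(u_o)$. Conversely, every vector of $E^u(u_o)$ occurs, by \eqref{e:Delta} and Lemma~\ref{l:modes}~(a).

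Thus $\pi$ has constant rank, and its fibers are $C^1$ manifolds of dimension $d-1$. The map $p\mapsto u_o$ sends a fiber to an immersed manifold tangent to $E^u$. This manifold contains a non-empty open subset $W$ of a strong unstable leaf.

All data in the fiber lie in $\Lambda_z$, so their agents move freely. In particular, the path $x_j(t)$ is the same for all of them, while $u_o(t)$ ranges over a set containing $g^{s_*t}W$. By Lemma~\ref{l:dense}, for large $t$ one of these solutions has $r_{oj}(t)<r_0$. This is impossible, since $o$ is moving and is not linked to $j$, so that $r_{oj}\geq r_0$ on $\Lambda_z$.
\end{proof}

\begin{remark}
For $N=2$ and $K\equiv-1$, almost every solution comes to rest. Indeed, case (ii) applies, and we may repeat the proof with the set of data forming a single chain in place of the bad set. The system \eqref{e:norm} has solutions with $y_1=-y_2=e^{\lambda t}y^0$, where $\lambda=\sqrt{\phi_{12}^2+s^2}-\phi_{12}>0$. Choose $\theta<\lambda$ near $z_0$. Then these solutions are tangent to $\Delta$, by \eqref{e:Delta}. On the other hand, every vector tangent to $\Delta$ comes from a single unstable Jacobi field, so its $y_1$ and $y_2$ point in the same direction. This is a contradiction.
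\end{remark}

\section{Formations on hyperbolic surfaces}

Here $d=2$ and $K\equiv-1$. We use the principle of linearized stability in the following form, see \cite{PSZ}. Suppose a $C^1$ vector field has an $m$-dimensional $C^1$ manifold of equilibria. Suppose that at one of them the eigenvalue $0$ has algebraic multiplicity $m$ and all other eigenvalues have negative real parts. Then this equilibrium is stable, and every solution starting near it converges to a nearby equilibrium on the manifold.

By \eqref{e:Hhyp}, the normal block \eqref{e:norm} takes the form
\begin{equation}\label{e:LB}
y''+Ly'+sBy=s^2y,\qquad (Ly)_i=\sum_j\phi_{ij}(y_i-y_j),\qquad (By)_i=\sum_j\phi_{ij}\tanh(\tau_{ij}/2)(y_i+y_j).
\end{equation}
For $\zeta\in\mathbb C$ we have
\begin{equation}\label{e:f}
((\zeta L+B)y)_i=-\sum_j\phi_{ij}f_{ij},\qquad f_{ij}=-f_{ji}=\zeta(y_j-y_i)-\tanh(\tau_{ij}/2)(y_i+y_j).
\end{equation}

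\begin{lemma}\label{l:slow}
Let $L$ and $B$ be $m\times m$ matrices with $L$ symmetric and positive definite. If all roots of $\det(\zeta L+B)$ have negative real parts, then so do all eigenvalues of $y''+Ly'+sBy=s^2y$ for small $s>0$.
\end{lemma}
\begin{proof}
As $s\to0$, $m$ of the $2m$ roots of $\det(\lambda^2-s^2+\lambda L+sB)$ converge to the eigenvalues of $-L$. Substituting $\lambda=s\zeta$ and dividing by $s^m$, we see that the other $m$ roots are $s\zeta+o(s)$, where $\zeta$ runs over the roots of $\det(\zeta L+B)$.
\end{proof}

The next lemma is an instance of damping by holonomy, which is studied on the sphere in \cite{CKS}.

\begin{lemma}\label{l:rest}
Consider three or more agents, isolated from all others, whose mutual distances are less than $r_0$. Suppose three of them form a small nondegenerate triangle. For all data near this configuration with small velocities, the velocities tend to zero and the positions stay near the initial ones.
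\end{lemma}
\begin{proof}
Parallel transport around the triangle is a rotation by its area, which lies in $(0,\pi)$. So $\cD=0$ forces all velocities to vanish, and $\cD\geq c\cE$ for positions near the given ones. By \eqref{e:en}, the energy decays exponentially and the positions move by $O(\sqrt{\cE(0)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:form} (i)]
Lemma~\ref{l:rest} gives an open set on which (R) holds. For (C), take a chain $\tau_1<\tau_2<\tau_3$ whose gaps $h_k=\tau_{k+1}-\tau_k$ satisfy
\[
h_2<h_1<r_0<h_1+h_2<\inj M .
\]
Near such a configuration the system lifts to the hyperbolic plane. We factor out the orientation preserving isometries, which act freely on the states with $v_1\neq0$. The chains become a three-dimensional manifold of equilibria, parametrized by $(s,h_1,h_2)$. The reduced linearization is the quotient of \eqref{e:long} and \eqref{e:LB} by the variations coming from Killing fields. These are $\xi_i=\mathrm{const}$ and $y_i=e^{\pm(st+\tau_i)}$.

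The quotient of \eqref{e:long} has the eigenvalue $0$ with multiplicity three, and two negative eigenvalues. The quotient of \eqref{e:LB} is isomorphic to its restriction to the invariant subspace $\sum y_i=\sum y_i'=0$, on which $L$ is positive definite. Put $T_k=\tanh(h_k/2)$. By \eqref{e:f}, the equation $(\zeta L+B)y=0$ means $f_{12}=f_{23}=0$. It has a nonzero solution with $\sum y_i=0$ exactly when
\[
(\zeta-T_1)(\zeta-T_2)+(\zeta+T_1)(\zeta-T_2)+(\zeta+T_1)(\zeta+T_2)=3\zeta^2+(T_1-T_2)\zeta+T_1T_2=0 .
\]
Since $T_1>T_2$, both roots have negative real parts. By Lemma~\ref{l:slow} and the stability principle, for small $s$ all nearby solutions satisfy (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:form} (ii)]
Let $\gamma$ be the one-sided geodesic. In Fermi coordinates its tubular neighborhood is a M\"obius band, with metric $dy^2+\cosh^2y\,d\tau^2$ and identification $(\tau+\ell,y)\sim(\tau,-y)$. Choose $r_1\leq\ell/4$ so that the band $|y|\leq4r_1$ is embedded. We construct a stable ring of $n=\lceil\ell/r_0\rceil+2$ agents on $\gamma$.

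Since $\phi(r_0-h)=o(h)$, we can fix $h\in(0,r_0/2)$ with
\begin{equation}\label{e:h}
\phi(h)\tanh\frac h2>\phi(r_0-h)\tanh\frac{r_0-h}2 .
\end{equation}
Place the agents at $\tau_1<\dots<\tau_n<\tau_{n+1}=\tau_1+\ell$, with gaps $h_k=\tau_{k+1}-\tau_k$ given by
\[
h_1=r_0-h-\e,\qquad h_2=h,\qquad h_3=r_0-\frac h2,\qquad h_4=\dots=h_n=\frac{\ell-2r_0+h/2+\e}{n-3},
\]
where $\e>0$ is small. Since $\ell-r_0\leq(n-3)r_0<\ell$ and $\ell\geq4r_0$, we have $r_0/2<h_4<r_0$. All gaps are less than $r_0$. The sum of two cyclically consecutive gaps exceeds $r_0$, except for $h_1+h_2=r_0-\e$. So the links join neighbors, with weights $\phi_k=\phi(h_k)/N$, and there is one more link between agents $1$ and $3$. Its weight $\phi_*=\phi(r_0-\e)/N$ is positive and tends to zero with $\e$.

Near $\gamma$ the system is invariant under translations in $\tau$. After factoring them out, the rings form an $n$-dimensional manifold of equilibria, parametrized by the speed and $n-1$ gaps. The block \eqref{e:long} contributes the eigenvalue $0$ with multiplicity $n$, and negative eigenvalues. The normal block is \eqref{e:LB}, with the indices extended to $\mathbb Z$ by $y_{k+n}=-y_k$. Because of this sign, $L$ is positive definite. By Lemma~\ref{l:slow}, it remains to locate the roots of $\det(\zeta L+B)$.

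Write $T_k=\tanh(h_k/2)$, $T_*=\tanh((h_1+h_2)/2)$, and
\[
f_k=(\zeta-T_k)y_{k+1}-(\zeta+T_k)y_k,\qquad f_*=(\zeta-T_*)y_3-(\zeta+T_*)y_1 .
\]
Define the fluxes $q_k=\phi_kf_k+\phi_*f_*$ for $k=1,2$, and $q_k=\phi_kf_k$ for $3\leq k\leq n$. By \eqref{e:f}, the equation $(\zeta L+B)y=0$ says that $q_1=\dots=q_n=-q_1$. So it is equivalent to
\begin{equation}\label{e:q}
\phi_1f_1=\phi_2f_2=-\phi_*f_*,\qquad f_3=\dots=f_n=0 .
\end{equation}

Let us first keep the gaps as they are and replace $\phi_*$ by zero. Then \eqref{e:q} has a nonzero solution exactly when
\[
P(\zeta):=\prod_{k=1}^n\frac{\zeta+T_k}{\zeta-T_k}=-1 .
\]
On the imaginary axis $|P|=1$, $P(\pm i\infty)=1$, and
\[
\frac{P'}{P}(i\omega)=w(\omega):=\sum_k\frac{2T_k}{\omega^2+T_k^2}>0,\qquad\int_\R w\,d\omega=2\pi n .
\]
Hence there are $n$ simple roots $i\omega$, which accounts for all the roots. The corresponding solutions have no vanishing component.

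Now restore $\phi_*$. Each root moves to $\zeta=i\omega+O(\phi_*)$. Here and below the estimates are uniform in $\e$, because the gaps have positive limits less than $r_0$ as $\e\to0$. Normalize $y_2=1$. Then
\[
y_1=\frac{\zeta-T_1-f_1}{\zeta+T_1},\qquad y_3=\frac{\zeta+T_2+f_2}{\zeta-T_2},
\]
and $f_1,f_2=O(\phi_*)$. Using $T_1+T_2-T_*=T_1T_2T_*$, we obtain
\[
f_*=\frac{2T_1T_2T_*(\zeta^2-1)}{(\zeta+T_1)(\zeta-T_2)}+O(\phi_*).
\]
The closing condition $y_{n+1}=-y_1$ becomes
\[
P(\zeta)\Big(1+\frac{f_2}{\zeta+T_2}\Big)\Big(1-\frac{f_1}{\zeta-T_1}\Big)^{-1}=-1 .
\]
Expanding at $i\omega$ and using \eqref{e:q},
\[
w(\omega)(\zeta-i\omega)=\phi_*f_*\Big(\frac1{\phi_1(i\omega-T_1)}+\frac1{\phi_2(i\omega+T_2)}\Big)+O(\phi_*^2).
\]
Taking real parts gives
\[
\re\zeta=-\frac{2\phi_*T_1T_2T_*(1+\omega^2)}{w(\omega)(\omega^2+T_1^2)(\omega^2+T_2^2)}\cdot\frac{\phi_2T_2-\phi_1T_1}{\phi_1\phi_2}+O(\phi_*^2).
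\]
The sign of the leading term does not depend on $\omega$. By \eqref{e:h}, all $n$ roots have negative real parts when $\e$ is small.

Fix such an $\e$, and then a small speed $s$. By Lemma~\ref{l:slow} and the stability principle, there is an open set of data for the $n$ agents for which they stay near $\gamma$ and have a positive limiting speed. There remain $N-n\geq3$ agents. Place them as in Lemma~\ref{l:rest}, near a point at distance $4r_1$ from $\gamma$. The two groups never communicate, and the second one comes to rest. The product of the two open sets of data is the required set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHPS} H. Ahn, S.-Y. Ha, H. Park and W. Shim, \emph{Emergent behaviors of Cucker-Smale flocks on the hyperboloid}, arXiv:2007.02556.

\bibitem{AS} H. Ahn and W. Shim, \emph{Geometric control of moving parallel transport in Riemannian Cucker--Smale dynamics with bonding forces}, arXiv:2607.26748.

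\bibitem{AP} J. F. Alves and V. Pinheiro, \emph{Topological structure of (partially) hyperbolic sets with positive volume}, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0603148.

\bibitem{A} D. V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Proc. Steklov Inst. Math. 90 (1967).

\bibitem{BR} R. Bowen and D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem{CKS} S.-H. Choi, D. Kwon and H. Seo, \emph{Holonomy damping and polarized formations in a spherical Cucker-Smale model}, arXiv:2107.04159.

\bibitem{C} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DS} H. Dietert and R. Shvydkoy, \emph{On Cucker-Smale dynamical systems with degenerate communication}, arXiv:1903.00094.

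\bibitem{FHP} R. C. Fetecau, S.-Y. Ha and H. Park, \emph{Emergent behaviors of rotation matrix flocks}, arXiv:2103.06458.

\bibitem{HKS} S.-Y. Ha, D. Kim and F. W. Schl\"oder, \emph{Emergent behaviors of Cucker--Smale flocks on Riemannian manifolds}, IEEE Trans. Automat. Control 66 (2021), 3020--3035.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations 246 (2009), 3902--3931.

\bibitem{S} R. Shvydkoy, \emph{Generic alignment conjecture for systems of Cucker-Smale type}, arXiv:2304.07860.

\end{thebibliography}

\end{document}
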